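\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\CE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\bigskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\pagestyle{myheadings} \markright{A SHORT PROOF...}

\title{A short proof of the prime geodesic theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
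\maketitle

{\bf Abstract.}
{\small Deitmar's prime geodesic theorem for compact locally symmetric spaces
is given a short proof, in its full generality. Only basic structure theory,
weak compactness in Hilbert space and Brouwer's fixed point theorem are used.}

\tableofcontents

\newpage

\begin{center} {\bf Introduction} \end{center}

Closed geodesics on a compact manifold of negative curvature obey an
asymptotic law which parallels the prime number theorem
\cite{Gangolli,Huber,Margulis}. For a locally symmetric space of rank one with
suitably scaled metric it takes the following form. If each closed geodesic of
length at most $\log T$ is weighted by its primitive length, then the total
weight is asymptotic to $T$.

Deitmar \cite{Deitmar} extended this to compact locally symmetric spaces
$\Ga\bs G/K$ of any rank $r$. The length of a regular closed geodesic is
replaced by a point $a_\ga$ of a Weyl chamber $A^-$, with $r$ multiplicative
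coordinates, and the weight is the volume $\la_\ga$ of the maximal flat which
carries the geodesic. Write $\Psi(T_1,\dots,T_r)$ for the total weight of the
homotopy classes whose coordinates are at most $T_1,\dots,T_r$. His theorem is
that
$$
\Psi(T_1,\dots,T_r)\ \sim\ T_1\cdots T_r
$$
when the $T_k$ tend to infinity independently of each other. The lattice $\Ga$
may be reducible and $G$ may have compact factors. Our purpose is to prove
exactly this statement by elementary means.

The proof in \cite{Deitmar} goes through a Lefschetz formula, the
Hecht--Schmid theory of characters and $\fn$-homology, estimates on the unitary
dual and a Tauberian theorem in several variables. We know of no other proof of
the full statement. The closest is the dynamical one of Dang and Li
\cite{DangLi}, who follow a strategy of Roblin \cite{Roblin} and use the lattice
point estimates of Gorodnik and Nevo \cite{GN}. They treat irreducible lattices
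in linear groups without compact factors, with the ratios of the $\log T_k$
fixed, and in that case they also obtain equidistribution and an error term.
Guedes Bonthonneau, Guillarmou and Weich \cite{GGW} prove an averaged formula on
subcones of the chamber by microlocal analysis.

Our proof studies the measure
$$
\tau(S)\ =\ \int_{\Ga\bs G}\#(x^{-1}\Ga x\cap S)\,dx
$$
on $G$. In Section \ref{sec1} we show that its right translates by elements $h$
deep in the chamber approach Haar measure, after averaging over a compact group.
In Section \ref{sec2} we fix a box $B\subset G$ and write down a map $\Phi_h$
such that $\tau(\Phi_h(B)h)$ is \emph{equal} to the normalized weight of the
geodesics in the unit cube at $h$. One reads off from its formula that $\Phi_h$
tends to the identity, so this weight tends to the volume of $B$. In Section
\ref{sec3} the cubes are added up by a geometric series.

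Several of the ideas are borrowed. Counting closed geodesics by mixing is due
to Margulis \cite{Margulis}, and Theorem \ref{haar} is a variant of the lattice
point arguments in \cite{DRS,EM}. The mixing statement, Lemma \ref{mixing}, is a
case of the Howe--Moore theorem \cite{HM}. We include its known short proof by
normal operators, for which see \cite{EN}, \cite[\S 11.2]{Morris} and
\cite{Ciobotaru}. Lemma \ref{unfold} is Selberg's unfolding \cite{Selberg},
applied, as in \cite{Deitmar}, to a test function built from conjugates. The
elementary Lemma \ref{conj} also occurs in \cite{Deitmar,MMO}. Boxes in Bruhat
coordinates were used to count closed geodesics by Margulis, Mohammadi and Oh
\cite{MMO} in rank one, and their method was carried over to Anosov subgroups in
higher rank by Chow and Fromm \cite{CF}.

What we add is the exact identity (\ref{key}). It removes the covering by small
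flow boxes and the comparison estimates of the dynamical method, and it reduces
the closing lemma to the fact that a continuous map close to the identity is
almost onto. It holds up to the walls of the chamber, so the geodesics near the
walls need no argument of their own, and singular elements of $\Ga$ never have
to be estimated. The proof is qualitative and gives no error term.

\section{The trace measure}\label{sec1}

Throughout, $G$ is a noncompact connected semisimple Lie group whose center is
finite, and $\Ga$ is a torsion-free cocompact lattice in $G$. Put $Y=\Ga\bs G$.
Take an Iwasawa decomposition $G=KAN$ with Cartan involution $\theta$, let $M$
be the centralizer of $A$ in $K$, and put $L=AM\cong A\times M$ and
$\bar N=\theta(N)$. German letters denote real Lie algebras, so that
$\fg=\fn\oplus\fa\oplus\fm\oplus\bar\fn$.

Let $r=\dim A$ and define $\rho$ by $a^{2\rho}=\det(\Ad(a)|\fn)$. Expanding
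$2\rho$ in the simple roots gives $2\rho=\al_1+\dots+\al_r$, where $\al_k$ is a
positive multiple of the $k$th simple root. For $t\in\R^r$ define $a_t\in A$ and
$\sigma(t)\in\R$ by
$$
a_t^{-\al_k}=e^{t_k}\quad(k=1,\dots,r),\qquad \sigma(t)=t_1+\dots+t_r.
$$
The negative Weyl chamber is $A^-=\{a_t: t_1,\dots,t_r>0\}$. We write $t\ge 0$
for $\min_k t_k\ge0$ and $t\to\infty$ for $\min_k t_k\to\infty$. As in
\cite{Deitmar}, the metric of $G/K$ is scaled so that the volume element of the
flat $AK/K\cong A$ is $dt$. We give $M$ volume one and $L$ the Haar measure
$dl=dt\,dm$, and we fix Haar measures $dn$ on $N$ and $dv$ on $\bar N$.

The structure theory we need consists of the following facts; see
\cite[Chapters VI--VIII]{Knapp}.
\begin{enumerate}
\item Multiplication maps $N\times L\times\bar N$ diffeomorphically onto an open
subset of $G$. We can and do normalize the Haar measure of $G$ so that
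$dx=e^{\sigma(t)}dn\,dl\,dv$ for $x=nlv$ with $l\in a_tM$. Equivalently,
$dx=dn\,dv\,dl$ for $x=nvl$.
\item The normalizers of $\fn$ and $\bar\fn$ in $G$ are $LN$ and $L\bar N$, and
these intersect in $L$.
\item The subgroups $M$, $N$ and $\bar N$ generate $G$, since $G$ is connected
and $\fa\subset[\fn,\bar\fn]$.
\item Give $\fg$ the Euclidean norm defined by $\theta$ and the Killing form.
There is $c>0$ such that for $t\ge0$ and $h\in a_tM$ the maps $\Ad(h)|\fn$ and
$\Ad(h^{-1})|\bar\fn$ have norm at most $e^{-c\min_k t_k}$. Their determinants
have absolute value $e^{-\sigma(t)}$.
\end{enumerate}

For a Borel set $S\subset G$ and $t\in\R^r$ put
$$
\tau(S)=\int_Y\#(x^{-1}\Ga x\cap S)\,dx,\qquad
\tau_t(S)=\int_M\tau(Sa_tm)\,dm.
$$
We call $\tau$ the \emph{trace measure}, because it is the geometric side of the
Selberg trace formula. The spectral side will not be needed. Let $C_c(G)$ be the
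space of real continuous functions of compact support, and write $\tau_t(f)$ for
the integral of $f$ against $\tau_t$.

\begin{theorem}\label{haar} (Equidistribution of translates)\\
For every compact set $C\subset G$ one has $\sup_{g\in G}\tau(Cg)<\infty$. For
every $f\in C_c(G)$,
$$
\lim_{t\to\infty}\tau_t(f)\ =\ \int_Gf(x)\,dx.
$$
\end{theorem}

\prf
For $f\in C_c(G)$ the kernel $k_f(x,y)=\sum_{\ga\in\Ga}f(x^{-1}\ga y)$ is
continuous on the compact space $Y\times Y$, hence bounded. The integral of $f$
against the measure $S\mapsto\tau(Sg)$ is
\begin{equation}\label{kernel}
\int_Y\sum_{\ga\in\Ga}f(x^{-1}\ga xg^{-1})\,dx\ =\ \int_Yk_f(xg,x)\,dx.
\end{equation}
Choosing $f\ge{\bf 1}_C$ we obtain the first assertion.

For the second, let $R$ be the representation of $G$ on $L^2(Y)$ by right
translations, and put $Q_t=\int_MR(a_tm)\,dm$.

\begin{lemma}\label{mixing}
As $t\to\infty$, the operators $Q_t$ converge weakly to the orthogonal
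projection onto the constant functions.
\end{lemma}

\prf
The $Q_t$ lie in the unit ball, which is compact and metrizable in the weak
operator topology. So it is enough to identify the limit $Q$ along any sequence
$t\to\infty$ for which it exists. The $Q_t$, $t\in\R^r$, commute with each other,
and $Q_t^*=Q_{-t}$. Passing to the limit in one factor at a time we get
$QQ^*=Q^*Q$. Thus $\|Q\ph\|=\|Q^*\ph\|$ for all $\ph$, and $\ker Q=\ker Q^*$.

For $n\in N$, $h\in a_tM$ and $\ph,\psi\in L^2(Y)$ we have
$$
|\langle R(h)R(n)\ph-R(h)\ph,\psi\rangle|
\ \le\ \|\ph\|\,\|R(hn^{-1}h^{-1})\psi-\psi\|.
$$
By (d) this tends to zero as $t\to\infty$, uniformly in $h\in a_tM$. Hence
$Q(R(n)-1)=0$. The same estimate with $h^{-1}$ in place of $h$ gives
$Q^*(R(v)-1)=0$ for $v\in\bar N$, and as the kernels agree, $Q(R(v)-1)=0$. Also
$QR(m)=Q$ for $m\in M$, since this holds for each $Q_t$. By (c) we conclude that
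$QR(g)=Q$ for all $g\in G$. Taking adjoints, the image of $Q^*$ consists of
$G$-invariant functions, that is, of constants. So $Q$ vanishes on the
orthogonal complement of the constants. Finally, $Q$ fixes the constants because
each $Q_t$ does.
\qed

Suppose now that $f=f_1*f_2$ with $f_1,f_2\in C_c(G)$. Then
$k_f(x,z)=\int_Yk_{f_1}(x,y)k_{f_2}(y,z)\,dy$, and (\ref{kernel}) gives
$$
\tau_t(f)\ =\ \int_Y\big\langle Q_t\,k_{f_1}(\cdot,y),\,k_{f_2}(y,\cdot)
\big\rangle\,dy.
$$
The integral of $k_{f_i}$ over either variable is $\int_Gf_i$. So the integrand,
which is bounded, tends to $\vol(Y)^{-1}\int_Gf_1\int_Gf_2$ by the lemma, and
$\tau_t(f)\to\int_Gf_1\int_Gf_2=\int_Gf$. An arbitrary $f\in C_c(G)$ is a uniform
limit of such convolutions supported in one compact set $C$. Since $\tau_t(C)$
is bounded in $t$, the convergence extends to $f$.
\qed

\section{The geodesics in a unit cube}\label{sec2}

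The free homotopy classes of regular closed geodesics in $\Ga\bs G/K$ correspond
to the conjugacy classes $[\ga]$ in $\Ga$ for which
$$
\ga=g\,a_\ga m_\ga\,g^{-1}\quad\mbox{with}\quad g\in G,\ a_\ga\in A^-,\ m_\ga\in M.
$$
Following \cite{Deitmar} we write $\CE(\Ga)$ for the set of these classes. The
next lemma shows that $a_\ga$ and the coset $gL$ are determined by $\ga$.

\begin{lemma}\label{conj}
If $l,l'\in A^-M$ and $xlx^{-1}=l'$ with $x\in G$, then $x\in L$. In particular
$l$ and $l'$ have the same $A$-component.
\end{lemma}

\prf
The eigenvalues of $\Ad(l)$ and of $\Ad(l')$ have modulus $<1$ on $\fn$, modulus
$1$ on $\fa\oplus\fm$, and modulus $>1$ on $\bar\fn$. As $\Ad(x)$ intertwines the
two maps, it preserves $\fn$ and $\bar\fn$. Now apply (b).
\qed

It also follows that the centralizer $G_\ga$ lies between $gAg^{-1}$ and
$gLg^{-1}$. So it acts transitively, by translations, on the maximal flat
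$gAK/K$, with stabilizer $K_\ga=G_\ga\cap gKg^{-1}$. Put $\Ga_\ga=\Ga\cap G_\ga$.
The weight attached to $[\ga]$ in \cite{Deitmar} is the volume of this flat
modulo $\Ga_\ga$,
\begin{equation}\label{weight}
\la_\ga\ =\ \vol(\Ga_\ga\bs G_\ga/K_\ga)\ =\ \vol(g^{-1}\Ga_\ga g\bs L).
\end{equation}
The second equality holds because $M$ has volume one and the discrete
torsion-free group $g^{-1}\Ga_\ga g$ acts freely on $L/M\cong A$.

For $E\subset A$ let $\mu(E)$ be the sum of the $\la_\ga$ over all
$[\ga]\in\CE(\Ga)$ with $a_\ga\in E$. We introduce the unit cube and the
normalized weight of its translates,
$$
I=\{a_s: 0<s_1,\dots,s_r\le1\},\qquad
\nu(t)=e^{-\sigma(t)}\mu(Ia_t)\quad(t\in\R^r).
$$
A priori these quantities lie in $[0,\infty]$.

\begin{theorem}\label{cube}
The function $\nu$ is bounded on $\R^r$, and $\nu(t)\to(e-1)^r$ as $t\to\infty$.
\end{theorem}

\prf
We begin by expressing $\mu$ through the trace measure.

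\begin{lemma}\label{unfold}
Let $U\subset N$ and $V\subset\bar N$ be nonempty, open and relatively compact,
and let $E\subset A^-$ be a translate of $I$. Then the set
$S=\{wlw^{-1}: w\in UV,\ l\in EM\}$ satisfies
$$
\tau(S)\ =\ \vol(U)\vol(V)\,\mu(E).
$$
\end{lemma}

\prf
The set $S$ is a countable union of compact sets, so it is Borel. Sorting the
elements of $\Ga$ into conjugacy classes we get
$$
\tau(S)\ =\ \sum_{[\ga]}\vol\big(\Ga_\ga\bs\{x\in G: x^{-1}\ga x\in S\}\big).
$$
Only classes in $\CE(\Ga)$ with $a_\ga\in E$ can contribute. Let
$\ga=ga_\ga m_\ga g^{-1}$ belong to such a class, and let $w\in UV$. By Lemma
\ref{conj}, the element $(xw)^{-1}\ga\,xw$ lies in $EM$ if and only if
$xw\in gL$. So the set in braces consists of the points
$$
x=g\,l\,(nv)^{-1},\qquad l\in L,\ n\in U,\ v\in V.
$$
By (a) and the unimodularity of $G$ and $L$, these coordinates are unique and
$dx=dl\,dn\,dv$. The group $\Ga_\ga$ acts on the coordinate $l$ alone, through
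$g^{-1}\Ga_\ga g$. By (\ref{weight}) the class contributes
$\la_\ga\vol(U)\vol(V)$.
\qed

From now on let $U$ and $V$ be the exponentials of open balls about $0$ in $\fn$
and $\bar\fn$, with radii chosen so that $\vol(U)=\vol(V)=1$. They are stable
under inversion. By (a) the box
$$
B\ =\ U\cdot IM\cdot V
$$
is relatively compact in $NL\bar N$, its boundary is a null set, and
$$
\vol(B)\ =\ \int_{(0,1]^r}e^{\sigma(s)}\,ds\ =\ (e-1)^r.
$$
For $t\ge0$ and $h\in a_tM$ define a continuous map $\Phi_h:NL\bar N\to G$ by
$$
\Phi_h(nlv)\ =\ n\,(h^{-1}v^{-1}h)\,l\,v\,(hn^{-1}h^{-1}).
$$
Multiplying out, one finds
$$
\Phi_h(nlv)\,h\ =\ w\,(lh)\,w^{-1},\qquad\mbox{where}\quad w=n\,(h^{-1}v^{-1}h).
$$
Hence $\Phi_h(B)h$ is the set which Lemma \ref{unfold} attaches to $U$,
$h^{-1}Vh$ and $Ia_t$. By (d) we have $\vol(h^{-1}Vh)=e^{-\sigma(t)}$, and
therefore
\begin{equation}\label{key}
\nu(t)\ =\ \tau\big(\Phi_h(B)\,h\big)\qquad\mbox{for all } t\ge0,\ h\in a_tM.
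\end{equation}

Both assertions come from this identity. For $t\ge 0$, fact (d) shows that
$\Phi_h(B)$ lies in the fixed relatively compact set $UV\cdot IM\cdot VU$. So
$\nu$ is bounded on $\{t\ge0\}$ by the first part of Theorem \ref{haar}. Now let
$t\in\R^r$. If some $t_k\le-1$, then $Ia_t$ misses $A^-$ and $\nu(t)=0$.
Otherwise $Ia_t\cap A^-\subset Ia_{t^+}$, where $t_k^+=\max(t_k,0)$, and so
$\nu(t)\le e^r\nu(t^+)$. Thus $\nu$ is bounded on $\R^r$.

As $t\to\infty$, the two bracketed factors in the definition of $\Phi_h$ tend to
$1$, again by (d). So $\Phi_h$ tends to the identity map, uniformly on the
closure $\overline B$ and uniformly in $h\in a_tM$.

\begin{lemma}\label{brouwer}
Let $C$ be a compact subset of the interior of $B$, and let $O$ be an open set
containing $\overline B$. If $\min_kt_k$ is large enough, then
$C\subset\Phi_h(B)\subset O$ for all $h\in a_tM$.
\end{lemma}

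\prf
The second inclusion is immediate from the uniform convergence. For the first,
by compactness we may replace $C$ by a set $D_1$, where
$D_1\subset D_2\subset B$ are the closed balls of radii $1$ and $2$ about the
origin of some coordinate chart. For large $t$, the set $\Phi_h(D_2)$ lies in
the chart and $|z-\Phi_h(z)|\le1$ on $D_2$. Given $p\in D_1$, the map
$z\mapsto p+z-\Phi_h(z)$ then sends $D_2$ into itself. By Brouwer's theorem it
has a fixed point $z$, and $\Phi_h(z)=p$.
\qed

Let $\eps>0$. Since $B$ has null boundary, there are $f_-,f_+\in C_c(G)$ with
values in $[0,1]$ and integrals within $\eps$ of $\vol(B)$, such that $f_-$ is
supported in the interior of $B$ and $f_+=1$ on a neighborhood of $\overline B$.
For large $t$ the lemma gives $f_-\le{\bf 1}_{\Phi_h(B)}\le f_+$ for all
$h\in a_tM$. We integrate this against the measure $S\mapsto\tau(Sh)$, use
(\ref{key}), and average over $h\in a_tM$. The result is
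$$
\tau_t(f_-)\ \le\ \nu(t)\ \le\ \tau_t(f_+).
$$
By Theorem \ref{haar} the outer terms tend to $\int_Gf_-$ and $\int_Gf_+$.
Letting $\eps\to0$ we find that $\nu(t)\to\vol(B)=(e-1)^r$.
\qed

\section{The prime geodesic theorem}\label{sec3}

It remains to add up the cubes. The following is Theorem 3.1 of \cite{Deitmar}.

\begin{theorem} (Prime Geodesic Theorem)\\
Let $\Ga$ be a torsion-free cocompact lattice in a connected semisimple Lie
group $G$ with finite center and real rank $r\ge1$. Then the function
$$
\Psi(T_1,\dots,T_r)\ =\sum_{\substack{[\ga]\in\CE(\Ga)\\
a_\ga^{-\al_k}\le T_k,\ k=1,\dots,r}}\la_\ga
$$
satisfies $\Psi(T_1,\dots,T_r)\sim T_1\cdots T_r$ as $\min_kT_k\to\infty$.
\end{theorem}

\prf
Put $t=(\log T_1,\dots,\log T_r)$ and $\N=\{1,2,\dots\}$. The cubes $Ia_{t-j}$
with $j\in\N^r$ partition the set of all $a\in A$ with $a^{-\al_k}\le T_k$ for
every $k$. Since $T_1\cdots T_r=e^{\sigma(t)}$, this gives
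$$
\frac{\Psi(T_1,\dots,T_r)}{T_1\cdots T_r}
\ =\ e^{-\sigma(t)}\sum_{j\in\N^r}\mu(Ia_{t-j})
\ =\ \sum_{j\in\N^r}e^{-\sigma(j)}\,\nu(t-j).
$$
By Theorem \ref{cube} and dominated convergence, as $t\to\infty$ the right hand
side tends to
$$
(e-1)^r\Big(\sum_{i=1}^\infty e^{-i}\Big)^r\ =\ 1,
$$
as claimed.
\qed

\end{document}
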